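# The Wigner transform of Hagedorn wavepackets by one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lasser and Troppmann showed that the cross-Wigner transform of two Hagedorn wavepackets is a Gaussian times a product of Laguerre factors, one for each dimension. We give a short proof from the definitions, for all parameters and all pairs of multi-indices. One integration by parts and the binomial theorem reduce the formula to the Fourier transform of a real Gaussian.

## 1. The theorem

Let $\varepsilon>0$ and $q,p\in\mathbb R^d$, and let $Q,P\in\mathbb C^{d\times d}$ satisfy
$$
Q^TP-P^TQ=0,\qquad Q^*P-P^*Q=2i\,\mathrm{Id}.\tag{1}
$$
On the Schwartz space $\mathcal S(\mathbb R^d)$, let $X$ be multiplication by $x-q$ and let $D=-i\varepsilon\nabla-p$. Hagedorn's ladder operators [H] are
$$
A=-\frac{i}{\sqrt{2\varepsilon}}\,(P^TX-Q^TD),\qquad
A^\dagger=\frac{i}{\sqrt{2\varepsilon}}\,(P^*X-Q^*D).
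$$
His wavepackets are $\varphi_k=(k!)^{-1/2}(A^\dagger)^k\varphi_0$ for $k\in\mathbb N_0^d$, where
$$
\varphi_0(x)=(\pi\varepsilon)^{-d/4}(\det Q)^{-1/2}
\exp\Big(\tfrac{i}{2\varepsilon}(x-q)^TPQ^{-1}(x-q)+\tfrac i\varepsilon p^T(x-q)\Big).
$$
The Wigner transform and the Laguerre polynomials are defined by
$$
W(f,g)(x,\xi)=(2\pi\varepsilon)^{-d}\int_{\mathbb R^d}\overline{f(x+\tfrac y2)}\,g(x-\tfrac y2)\,e^{i\xi^Ty/\varepsilon}\,dy,
\qquad
L_m^{(\gamma)}(t)=\sum_{s=0}^m\binom{m+\gamma}{m-s}\frac{(-t)^s}{s!}.
$$

**Theorem** (Lasser–Troppmann [LT, Theorem 1]). *For $(x,\xi)\in\mathbb R^{2d}$ put*
$$
z=-i\big(P^T(x-q)-Q^T(\xi-p)\big),\qquad w=\sqrt{2/\varepsilon}\;z .
$$
*Then for all $k,l\in\mathbb N_0^d$,*
$$
W(\varphi_k,\varphi_l)(x,\xi)=\frac{e^{-|z|^2/\varepsilon}}{(\pi\varepsilon)^d\sqrt{k!\,l!}}\;\prod_{j=1}^dH_{k_j,l_j}(w_j),\tag{2}
$$
*where*
$$
H_{m,n}(\omega)=\begin{cases}
(-1)^m\,m!\;\bar\omega^{\,n-m}\,L_m^{(n-m)}(|\omega|^2),& m\le n,\\[2pt]
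(-1)^n\,n!\;\omega^{m-n}\,L_n^{(m-n)}(|\omega|^2),& n\le m.
\end{cases}
$$
*In particular,*
$$
W(\varphi_k,\varphi_k)(x,\xi)=\frac{(-1)^{|k|}}{(\pi\varepsilon)^d}\,e^{-|z|^2/\varepsilon}\prod_{j=1}^dL^{(0)}_{k_j}\big(\tfrac2\varepsilon|z_j|^2\big).
$$

The $H_{m,n}$ are Itô's complex Hermite polynomials [I]. Formula (2) corrects a misprint that affects the case $k\ne l$ in the arXiv version of [LT]; see Section 4.

## 2. Known proofs and what is new

For Hermite functions ($d=1$, $Q=1$, $P=i$) the formula is classical; see Groenewold [Gr] and Folland [F, §1.9]. In general $\varphi_k$ is not a product of one-dimensional Hermite functions. I know of four approaches to the general case.

1. **Sum rule** [LT, Theorem 1]. One derives a ladder operator, a parity relation and an addition formula for the polynomials $\varphi_k/\varphi_0$. These are combined with the orthonormality of the $\varphi_k$, a contour shift in $\mathbb C^d$, and translation covariance.

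2. **Metaplectic reduction** [LT, Theorem 3]. One shows that $\varphi_k$ is the image of a Hermite function under a metaplectic operator and a phase space translation. This is done in [LT] for a subfamily of pairs $(Q,P)$, and by Ohsawa [O, Theorem 3.8] for all pairs. The deduction is then short, but it rests on the existence of metaplectic operators, the symplectic covariance of $W$, and the classical case of the theorem itself.

3. **Generating function** (Dietert, Keller and Troppmann [DKT, §§3–4]). This is the most direct earlier proof of the full formula that I know, and it covers a larger class of wavepackets. Even when specialised to (2), it needs the generating function of the polynomials $\varphi_k/\varphi_0$. It then evaluates a Gaussian integral with $2d$ auxiliary complex parameters, identifies the resulting quadratic form in those parameters, and extracts coefficients by differentiating under the integral sign.

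4. **Phase space ladder** (Lasser and Lubich [LL, Proposition 6.21 and Theorem 6.22]). The case $k=l$ is proved by induction, using raising operators that act as differential operators on phase space.

**What is new** here is the proof. We fix the point $(x,\xi)$ throughout, so that $W(f,g)$ is just a Hermitian form and $w$ is a constant vector. *With respect to this form, the adjoint of $A_j^\dagger$ is $w_j-A_j$.* Moving all raising operators from the first argument to the second produces $(w-A)^k$, and its binomial expansion is the product in (2).

The proof uses no formula for the polynomials $\varphi_k/\varphi_0$, no orthogonality, no generating function, no metaplectic operator and no differentiation in phase space. It does not assume the classical case. The only integral evaluated is the one for $k=l=0$, which is the integral of approach 3 with all auxiliary parameters set to zero.

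The adjoint relation itself is known. It expresses the observation of Grossmann [G] and Royer [R] that $W(f,g)(x,\xi)$ is a multiple of a matrix element of the reflection about $(x,\xi)$. Up to signs, it also occurs in the proof of [LT, Theorem 2]. There it comes after the Laguerre formula and leads to a recurrence intended for numerical use. Obtaining Laguerre polynomials from the algebra of ladder operators is familiar from one-mode quantum optics; see Cahill and Glauber [CG]. The point of this note is that the adjoint relation replaces all the machinery listed above.

## 3. The proof

### Step 1. Consequences of the definitions

These facts are standard [H]. We prove them so that nothing about the wavepackets is assumed.

If $Qc=0$, then $2i|c|^2=c^*(Q^*P-P^*Q)c=0$. So $Q$ is invertible. With $C=PQ^{-1}$, condition (1) reads $Q^T(C-C^T)Q=0$ and $Q^*(C-C^*)Q=2i\,\mathrm{Id}$. Hence
$$
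C=C^T,\qquad P^T=Q^TC,\qquad G:=\operatorname{Im}C=(QQ^*)^{-1}>0.\tag{3}
$$
Thus $\varphi_0\in\mathcal S$ and $D\varphi_0=CX\varphi_0$, which gives $A\varphi_0=0$.

From $[X_j,D_m]=i\varepsilon\delta_{jm}$ and (1) we get
$$
[A_j,A_m^\dagger]=\tfrac i2\,\overline{(Q^*P-P^*Q)_{jm}}=\delta_{jm},\qquad
[A_j,A_m]=-\tfrac i2(Q^TP-P^TQ)_{jm}=0,
$$
and likewise $[A_j^\dagger,A_m^\dagger]=0$. Put $f_l=(A^\dagger)^l\varphi_0=\sqrt{l!}\,\varphi_l$. Commuting each $A_j$ to the right until it annihilates $\varphi_0$ gives
$$
A^\nu f_l=\nu!\binom l\nu f_{l-\nu}\quad\text{if }\nu\le l,\qquad A^\nu f_l=0\quad\text{otherwise}.\tag{4}
$$

### Step 2. The integration by parts

Fix $(x,\xi)$ and write $W(f,g)$ for $W(f,g)(x,\xi)$. This form is antilinear in $f$ and linear in $g$. Substituting $y\mapsto-y$ shows that $W(g,f)=\overline{W(f,g)}$. For $f,g\in\mathcal S$,
$$
\begin{aligned}
W(X_jf,g)+W(f,X_jg)&=2(x_j-q_j)\,W(f,g),\\
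W(D_jf,g)+W(f,D_jg)&=2(\xi_j-p_j)\,W(f,g).
\end{aligned}
$$
The first line holds because $(x+\frac y2)+(x-\frac y2)=2x$. On the left of the second line, the factor multiplying $e^{i\xi^Ty/\varepsilon}$ in the integrand is
$$
(2i\varepsilon\,\partial_{y_j}-2p_j)\Big[\overline{f(x+\tfrac y2)}\,g(x-\tfrac y2)\Big],
$$
and integration by parts replaces $2i\varepsilon\,\partial_{y_j}$ by $2\xi_j$.

The coefficients of $X$ and $D$ in $A_j^\dagger$ are the complex conjugates of those in $A_j$. So the two lines combine to give $W(A_j^\dagger f,g)+W(f,A_jg)=w_jW(f,g)$, that is,
$$
W(A_j^\dagger f,\,g)=W\big(f,\,(w_j-A_j)g\big).\tag{5}
$$

### Step 3. The binomial theorem

Let $W_0=W(\varphi_0,\varphi_0)$, a real number. Iterating (5) gives
$$
W(f_k,g)=W\big(\varphi_0,(w-A)^kg\big).
$$
First take $g=\varphi_0$. Since $A\varphi_0=0$, we get $W(f_k,\varphi_0)=w^kW_0$. Conjugating gives $W(\varphi_0,f_k)=\bar w^kW_0$ for every $k$.

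Now take $g=f_l$, expand $(w-A)^k$, and use (4):
$$
\begin{aligned}
W(f_k,f_l)&=\sum_{\nu\le k,\ \nu\le l}(-1)^{|\nu|}\,\nu!\binom k\nu\binom l\nu\,w^{k-\nu}\,W(\varphi_0,f_{l-\nu})\\
&=W_0\prod_{j=1}^d\ \sum_{r=0}^{\min(k_j,l_j)}(-1)^r\,r!\binom{k_j}r\binom{l_j}r\,w_j^{k_j-r}\,\bar w_j^{\,l_j-r}.
\end{aligned}\tag{6}
$$
The $j$th factor is $H_{k_j,l_j}(w_j)$. Indeed, for $m\le n$ the substitution $r=m-s$ gives
$$
\sum_{r=0}^m(-1)^r\,r!\binom mr\binom nr\omega^{m-r}\bar\omega^{\,n-r}
=(-1)^m\,m!\,\bar\omega^{\,n-m}\sum_{s=0}^m\binom n{m-s}\frac{(-|\omega|^2)^s}{s!}
=H_{m,n}(\omega).
$$
For $n\le m$, interchange $(m,\omega)$ and $(n,\bar\omega)$.

### Step 4. The Gaussian

It remains to compute $W_0$. Put $u=x-q$ and $v=\xi-p-(\operatorname{Re}C)u$. By (3), $|\det Q|^{-1}=(\det G)^{1/2}$. Inserting the definition of $\varphi_0$ gives
$$
\begin{aligned}
W_0&=\frac{(\det G)^{1/2}\,e^{-u^TGu/\varepsilon}}{(2\pi\varepsilon)^d\,(\pi\varepsilon)^{d/2}}
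\int_{\mathbb R^d}e^{-y^TGy/(4\varepsilon)}\,e^{iv^Ty/\varepsilon}\,dy\\
&=(\pi\varepsilon)^{-d}\,e^{-(u^TGu+v^TG^{-1}v)/\varepsilon}.
\end{aligned}
$$
Here the integral is the Fourier transform of a real Gaussian, with value $(4\pi\varepsilon)^{d/2}(\det G)^{-1/2}e^{-v^TG^{-1}v/\varepsilon}$.

Again by (3), $z=Q^T(Gu+iv)$ and $\bar QQ^T=G^{-1}$. Therefore
$$
|z|^2=(Gu-iv)^TG^{-1}(Gu+iv)=u^TGu+v^TG^{-1}v,
$$
so $W_0=(\pi\varepsilon)^{-d}e^{-|z|^2/\varepsilon}$. Dividing (6) by $\sqrt{k!\,l!}$ proves (2). $\qquad\blacksquare$

The proof also explains why the Wigner transform factorises even when $\varphi_k$ does not. The relations (4) and (5) do not couple different indices $j$, and $Q$ and $P$ enter their coefficients only through the numbers $w_j$.

## 4. The statement in the notation of Lasser and Troppmann

In [LT] the result is written with
$$
\mathcal L_{m,n}(\zeta)=\begin{cases}
2^n\,m!\,\zeta^{n-m}L_m^{(n-m)}(2|\zeta|^2),&m\le n,\\
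2^m\,n!\,(-\bar\zeta)^{m-n}L_n^{(m-n)}(2|\zeta|^2),&n\le m.
\end{cases}
$$
Comparing definitions gives $H_{m,n}(\sqrt2\,\zeta)=(-1)^n2^{-(m+n)/2}\mathcal L_{m,n}(-\bar\zeta)$. So (2) reads
$$
W(\varphi_k,\varphi_l)(x,\xi)=(\pi\varepsilon)^{-d}e^{-|z|^2/\varepsilon}\,
\frac{(-1)^{|l|}}{\sqrt{2^{|k|+|l|}\,k!\,l!}}\prod_{j=1}^d\mathcal L_{k_j,l_j}\Big(-\frac{\bar z_j}{\sqrt\varepsilon}\Big).
$$
This is Theorem 1 of [LT], except that the arXiv version prints the last argument as $z_j/\sqrt\varepsilon$. The two expressions agree when $k=l$.

For $k\neq l$ the correction is necessary. Take $d=\varepsilon=1$, $q=p=0$, $Q=1$ and $P=i$. Then $z=x+i\xi$ and $\varphi_1=\sqrt2\,x\varphi_0$, and direct integration gives
$$
W(\varphi_0,\varphi_1)(x,\xi)=\frac{\sqrt2}{2\pi^{3/2}}\int_{\mathbb R}\big(x-\tfrac y2\big)\,e^{-x^2-y^2/4+i\xi y}\,dy=\frac{\sqrt2}{\pi}\,\bar z\,e^{-|z|^2}.
$$
This agrees with (2) and with the one-dimensional formula in [LT, Corollary 1]. The printed argument would give $-z$ in place of $\bar z$.

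## References

Numbered statements are cited from the arXiv versions.

[CG] K. E. Cahill and R. J. Glauber, *Ordered expansions in boson amplitude operators*, Phys. Rev. 177 (1969), 1857–1881.

[DKT] H. Dietert, J. Keller and S. Troppmann, *An invariant class of wave packets for the Wigner transform*, J. Math. Anal. Appl. 450 (2017), 1317–1332; arXiv:1505.06192.

[F] G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press, 1989.

[G] A. Grossmann, *Parity operator and quantization of δ-functions*, Comm. Math. Phys. 48 (1976), 191–194.

[Gr] H. J. Groenewold, *On the principles of elementary quantum mechanics*, Physica 12 (1946), 405–460.

[H] G. A. Hagedorn, *Raising and lowering operators for semiclassical wave packets*, Ann. Physics 269 (1998), 77–104.

[I] K. Itô, *Complex multiple Wiener integral*, Japan. J. Math. 22 (1952), 63–86.

[LL] C. Lasser and C. Lubich, *Computing quantum dynamics in the semiclassical regime*, Acta Numerica 29 (2020), 229–401; arXiv:2002.00624.

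[LT] C. Lasser and S. Troppmann, *Hagedorn wavepackets in time-frequency and phase space*, J. Fourier Anal. Appl. 20 (2014), 679–714; arXiv:1303.5192.

[O] T. Ohsawa, *The Hagedorn–Hermite correspondence*, J. Fourier Anal. Appl. 25 (2019), 1513–1552; arXiv:1510.00993.

[R] A. Royer, *Wigner function as the expectation value of a parity operator*, Phys. Rev. A 15 (1977), 449–450.
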